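\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\t#1{\widetilde{#1}}
\def\h#1{\widehat{#1}}
\def\th#1{\widehat{\widetilde{#1}}}
\def\b#1{\overline{#1}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ip#1{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Second solutions of B\"acklund transformations, and which auto-B\"acklund transformations can be torqued}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The side equations of a 3D consistent cube of multi-affine quad equations, if non-trivial, have two solutions. Zhang, Zhang and van der Kamp found by direct calculation that for the ABS equations the second solution is planar, and used this to torque the natural auto-B\"acklund transformations (auto-BTs). We prove that for every such cube the second solution either depends on one vertical edge only, or becomes a consistent cube after a torque. Neither symmetry nor the tetrahedron property is assumed. Outside the degenerate case, the tetrahedron property implies planarity in both directions. We also answer a question of the same authors: $\mathrm{H3}^*_0$ is the only multi-quadratic ABS$^*$ equation whose natural auto-BT can be torqued.\\[1mm]
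MSC class: 37K60
\end{abstract}

\section{Introduction}
Six quad equations on the faces of a cube are consistent around the cube (CAC) if they have a common solution for generic values at one vertex and its three neighbours \cite{ABS03,NW}. Let $u$ be the field on the bottom face and $v$ the field on the top face. The four side equations form a B\"acklund transformation (BT) between the bottom and top equations. It is an auto-BT if opposite faces carry the same equation.

Adler, Bobenko and Suris (ABS) classified the multi-affine CAC equations with the symmetry of the square and the tetrahedron property \cite{ABS03}. Cubes with different equations on different faces were studied in \cite{ABS09,Atk08,Boll,JH19}. Atkinson and Nieszporski \cite{AN} gave a list, ABS$^*$, of multi-quadratic CAC equations.

The side equations alone usually have a second solution, besides the one given by the cube. Hietarinta and Viallet \cite{HV} exhibited BTs for which it satisfies a second pair of bottom and top equations. Such BTs are called weak. In general the second solution couples $u$ and $v$.

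Zhang, Zhang and van der Kamp \cite{ZZK}, building on \cite{ZKZ}, introduced torquing: one interchanges $u$ and $v$ on some vertical edges and obtains an auto-BT for a different equation. The method is conditional. The symmetric torque needs the tetrahedron property, and is close to Boll's flipping of vertices \cite{Boll}. The asymmetric torque needs a solution which is planar, that is, which satisfies equations on two diagonal planes of the cube. Planarity was verified in \cite{ZZK}, case by case, for the ABS equations, for two non-natural auto-BTs, and for $\mathrm{H3}^*_0$. Two questions were left open there: which other BTs have these properties, and whether the other ABS$^*$ equations can be torqued. Solutions of torqued equations have since been constructed \cite{WZ,WKZ}, and several ABS$^*$ equations have been derived as superposition principles \cite{Kol}. To our knowledge neither question has been answered.

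We show that in the multi-affine case the existence of a torque is a consequence of consistency. The only condition is that the second solution is isolated and is not a function of $(u,v)$ alone, which is clearly necessary for it to yield a quad equation. The six equations may all be different, and the proof uses no classification. In the multi-quadratic case the answer is the opposite one.

The paper is organized as follows. Section 2 contains the main theorem, its consequences for auto-BTs, and examples which show that it is sharp. The proof is in section 3. Section 4 treats the ABS$^*$ list, and section 5 has some concluding remarks.

\section{Second solutions and torqued cubes}
All variables take values in $\PP^1=\CC\cup\{\infty\}$. Degrees and divisibility are meant in the projective sense unless stated otherwise. We write $f\sim g$ if $f/g$ is a non-zero constant. A {\bf quad polynomial} is an irreducible polynomial of degree exactly one in each of four variables. In sections 2 and 3, a quad equation is one defined by a quad polynomial.

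\medskip\noindent
{\bf Notation.} The vertical edges of the cube are
\[
x_0=(u,v),\quad x_1=(\t u,\t v),\quad x_2=(\h u,\h v),\quad x_3=(\th u,\th v).
\]
We write $x_j=(u_j,v_j)$ and $\sigma x_j=(v_j,u_j)$. A cube consists of six quad equations, a priori unrelated,
\begin{equation}\label{cube}
\begin{gathered}
A(x_0,x_1)=B(x_0,x_2)=\t B(x_1,x_3)=\h A(x_2,x_3)=0,\\
Q(u_0,u_1,u_2,u_3)=\b Q(v_0,v_1,v_2,v_3)=0.
\end{gathered}
\end{equation}

By irreducibility, $A(\cdot,x_1)=0$ is the graph of a M\"obius transformation for generic $x_1$, and $A(\cdot,x_1)$ vanishes identically for at most finitely many $x_1$. On $A=0$ any three variables are independent, and no first partial derivative of $A$ vanishes identically.

The {\bf rank} of $A$ is the dimension of the span of the polynomials $A(\cdot,x_1)$. It is symmetric in $x_0,x_1$. The image of $x_1\mapsto A(\cdot,x_1)\in\PP^3$ is a linear projection of a smooth quadric, so its closure is a line, a plane or a quadric when the rank is 2, 3 or 4. We call $A$ {\bf separated} if its rank is 2. The equation then has the form $f(x_0)=g(x_1)$. The same terms apply to the other side equations.

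\subsection{From a BT to its second solution}
Let \eqref{cube} be CAC. We regard the initial values as indeterminates, and denote the solution by $Z=(x_0,x_1,x_2,x_3)$. Its entries lie in the field $K=\CC(u_0,u_1,u_2,v_0)$. Over $\CC(u_0,u_1)$, the values $u_3$ and $v_1$ are M\"obius images of $u_2$ and $v_0$, so $K=\CC(u_1,u_0,u_3,v_1)$. Repeating this step, we find that
\begin{equation}\label{gen}
\text{$K$ is generated by any vertex of the cube and its three neighbours.}
\end{equation}

The BT is {\bf trivial} if $\t B=\h A=0$ has infinitely many solutions $x_3$. Otherwise these two curves of bidegree $(1,1)$ meet in one further point $x_3'$, defined over $K$. We call $Z'=(x_0,x_1,x_2,x_3')$ the {\bf second solution}. The BT is {\bf proper} if it is non-trivial and $x_3'$ is not a function of $x_0$ alone. Constants count as functions of $x_0$.

For $a,b\in\{0,1\}$, the {\bf $(a,b)$-torque} is the relabelling
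\[
(x_0,x_1,x_2,x_3)\mapsto(x_0,\sigma^ax_1,\sigma^bx_2,\sigma^{a+b}x_3).
\]
A solution has {\bf type $(a,b)$} if, after this relabelling, its four $u$-variables satisfy a quad equation and so do its four $v$-variables. These two equations and the relabelled side equations then form a consistent cube. The solution $Z$ always has type $(0,0)$. Type $(1,1)$ is the tetrahedron property. Types $(1,0)$ and $(0,1)$ are planarity, in the sense of \cite{ZZK}, in the two lattice directions.

\medskip\noindent
{\bf Example, H1} \cite{ZZK}. The natural auto-BT is
\[
A=(u_0-v_1)(u_1-v_0)-p+r,\qquad B=(u_0-v_2)(u_2-v_0)-q+r.
\]
The second solution is $u_3'=v_1+v_2-u_0$, $v_3'=u_1+u_2-v_0$. It satisfies $(u_0-v_1)(v_3'-u_2)=p-r$ and the same equation with $u\leftrightarrow v$, so it has type $(1,0)$.

\subsection{Torqued BTs}
\begin{theorem}\label{main}
Let \eqref{cube} be CAC, with a proper BT. Then at least one row of the following table holds.
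\begin{center}
\begin{tabular}{l|l|l|l}
Case & $Z$ has types & $Z'$ has types & Separated side equations\\
\hline
I & $(0,0)$, $(1,1)$ & $(1,0)$, $(0,1)$ & \\
II & $(0,0)$, $(1,0)$, $(0,1)$ & $(0,0)$, $(1,1)$ & \\
III$_A$ & $(0,0)$ & $(1,0)$ & exactly $A$ and $\h A$\\
III$_B$ & $(0,0)$ & $(0,1)$ & exactly $B$ and $\t B$
\end{tabular}
\end{center}
In particular, the second solution always becomes a consistent cube after a torque. If \eqref{cube} has the tetrahedron property, then case I holds.
\end{theorem}

For auto-BTs this removes the hypotheses of planarity and the tetrahedron property from the method of \cite{ZZK}.

\begin{corollary}\label{auto}
Let $A=B=0$ be a proper auto-BT for a quad equation, with both equations invariant under $u\leftrightarrow v$. Suppose that $A$ and $B$ are both separated, or that neither is, or that the cube has the tetrahedron property. Then for all $a,b\in\{0,1\}$ the system
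\begin{equation}\label{tor}
A(x_0,\sigma^ax_1)=0,\qquad B(x_0,\sigma^bx_2)=0
\end{equation}
is an auto-BT for a quad equation. If only $A$ is separated this holds for $(a,b)=(1,0)$, and if only $B$ is separated it holds for $(a,b)=(0,1)$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, $Z$ or $Z'$ has type $(a,b)$. As in \cite[Lemma 1]{ZZK}, invariance implies that the relabelled side equations are \eqref{tor} and its shifts. The interchange $u\leftrightarrow v$ preserves the six equations \eqref{cube}. Hence it preserves the algebraic relations satisfied by $Z$, and therefore those satisfied by $Z'$. So the new bottom and top equations coincide.
\end{proof}

The theorem also explains weak BTs. A proper BT without separated equations can lack the tetrahedron property only in case II. It is then weak, and its second cube does have the tetrahedron property.

\medskip\noindent
{\bf Example, case II.} The system $(u_1-u_0)(v_1-v_0)=p$, $(u_2-u_0)(v_2-v_0)=q$ is an auto-BT for $u_3=u_1+u_2-u_0$, without the tetrahedron property. The second solution satisfies the cross-ratio equation, as observed in \cite{HV,ZZK}.

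\medskip\noindent
{\bf Example, an improper BT.} For the auto-BT $u_0u_1+v_0v_1+\delta p=0$, $u_0u_2+v_0v_2+\delta q=0$ of $\mathrm{H3}_\delta$ we have $x_3'=(\infty,\infty)$. The cube has the tetrahedron property, but the asymmetric torque does not decouple \cite{ZZK}. So properness cannot be omitted.

\medskip\noindent
{\bf Example, case III.} We take the known BT between the lattice Schwarzian and modified KdV equations, see \cite{Atk08}, and view its cube along another axis. For generic $p,q$,
\begin{align*}
A&=q^2(u_1-u_0)(v_1-v_0)-p^2(v_0-u_0)(v_1-u_1), & \h A&=p(u_2u_3-v_2v_3)-q(u_2v_2-u_3v_3),\\
B&=v_0-u_0-qu_2v_2, & \t B&=v_1-u_1-qu_3v_3,\\
Q&=u_1-u_0-pu_2u_3, & \b Q&=v_1-v_0-pv_2v_3.
\end{align*}
On $Z$ we have $pu_3=(u_1-u_0)/u_2=qv_2\,\theta$, where $\theta=(u_1-u_0)/(v_0-u_0)$. Types $(0,1)$, $(1,0)$ and $(1,1)$ would require that, on $A=0$, respectively $u_1-u_0$ is a function of $v_0,v_1$, that $\theta$ is a function of $v_0,u_1$, and that $\theta$ is a function of $u_0,v_1$. The second is impossible as $u_0,v_0,u_1$ are independent. The first and third are impossible as $A$ contains the monomials $u_0u_1$ and $v_0u_1$.

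The map $(x_0,x_1)\mapsto(-\sigma x_0,-\sigma x_1)$ preserves the side equations and takes the first solution to the second. So $Z$ has type $(0,0)$ only, and $Z'$ has type $(0,1)$ only. Thus no type can be added to the last two rows of the table.

\section{Torqued BTs for multi-affine equations}
Throughout this section \eqref{cube} is CAC and its BT is proper.

\subsection{The two solutions are conjugate}
Let $F=\CC(x_1,x_2)\subset K$. Let $d_i$ denote the differential with respect to $x_i$, and define on $Z$ the non-zero forms
\[
\omega_1=d_1A,\qquad \omega_2=d_2B,\qquad \eta_1=d_1\t B,\qquad \eta_2=d_2\h A.
\]

\begin{lemma}\label{conj}
\begin{itemize}
\item[(a)] The variables $u_1,v_1,u_2,v_2$ are independent, and $K=F(x_0)=F(x_3)$ is a quadratic extension of $F$. The conjugation $f\mapsto f'$ of $K$ over $F$ takes $x_3$ to $x_3'$.
\item[(b)] For $i=1,2$ we have $\omega_i\wedge\eta_i\neq0$ and $\omega_i\wedge\eta_i'\ne0$.
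\item[(c)] The set of $(x_1,x_2)$ for which $A(\cdot,x_1)$ and $B(\cdot,x_2)$ are linearly dependent has dimension at most 2. The same holds at each vertical edge.
\item[(d)] The symmetries of the square, acting on the vertical edges, preserve properness and the second solution.
\item[(e)] If four variables, one from each vertical edge, are algebraically dependent on $Z$ or on $Z'$, then they satisfy a quad equation there.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{gen}, $K=F(x_0)=F(x_3)$. As $x_3$ is an isolated solution it is algebraic over $F$, so $u_1,v_1,u_2,v_2$ are independent. Differentiating $A=B=0$ expresses the independent forms $\omega_1,\omega_2$ in terms of $du_0,dv_0$. So these two pairs span the same space, and $x_0$ is a simple solution. The same holds for $\eta_1,\eta_2$ and $x_3$, whence $x_3'\ne x_3$. Since $K=\CC(x_0,x_2,x_3)=\CC(x_0,x_1,x_3)$, we have $\omega_i\wedge\eta_i\neq0$. Hence the four variables in $x_0,x_3$ are independent, and the above applies to the other diagonal as well.

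The maps $x_1\mapsto A(\cdot,x_1)$ and $x_2\mapsto B(\cdot,x_2)$ to $\PP^3$ are undefined at finitely many points, and have fibres of dimension at most 1. Their values can agree on a threefold only if both images are the same curve, hence the same line. Then $x_0$ would be a base point of a constant pencil, which it is not. This proves (c).

Suppose that $x_0,x_3'$ are algebraically dependent. Then one of $x_1,x_2$ is not algebraic over them. The two side equations for that edge then have a common component, and as one of them is irreducible they are linearly dependent. By (c), $x_3'$ is algebraic over $\CC(x_0)$. Since $K$ is purely transcendental over $\CC(x_0)$, $x_3'$ is a function of $x_0$, contrary to properness. So $x_0,x_3'$ are independent.

Take an edge $x_j$ and one variable from each of its two neighbouring edges. These four variables determine the three edges rationally, so they are independent on $Z'$ as well as on $Z$. By \eqref{gen} there is an embedding $\phi_j:K\to K$ which takes these three edges of $Z$ to those of $Z'$. The two equations for the fourth edge have two solutions. One of them comes from $\phi_j(Z)$, so both are defined over $\phi_j(K)$. Thus $\phi_j(K)$ contains all entries of $Z'$, and $\phi_j$ is onto.

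We have $\phi_j(Z)\neq Z'$, for otherwise $\phi_j$ would fix the generators $x_0,x_1,x_2$ of $K$ and move $x_3$. So $Z'$ is the second solution whichever edge is solved for. As opposite edges are independent on $Z'$, this proves (d). The automorphism $\phi_3$ fixes $F$ and takes $x_3$ to $x_3'$, while $[K:F]\le2$. This proves (a). The independence of $x_0,x_3'$ now gives $\omega_i\wedge\eta_i'\neq0$, which completes (b).

In (e), any three of the four variables, together with the partner of the middle one, are independent generators of $K$. The fourth variable is algebraic over the three, so it is a rational function of them. The irreducible relation therefore has degree one in each variable.
\end{proof}

\subsection{Gram matrices}
On the four-dimensional space of polynomials which are bi-affine in $x_j$ we use the non-degenerate form
\[
\ip{f,g}_j=\tfrac12\left(f_{u_j}g_{v_j}+f_{v_j}g_{u_j}-fg_{u_jv_j}-f_{u_jv_j}g\right).
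\]
It polarises the operation which defines the biquadratics of \cite{ABS03,ABS09}. The null vectors are the reducible polynomials, and they correspond to the points of $\PP^1\times\PP^1$. The null vector $(u_j-u_*)(v_j-v_*)$ is orthogonal to $f$ if and only if $f(u_*,v_*)=0$.

Let $G_0$ be the Gram matrix of $(A,B)$ for $\ip{\,,}_0$, and $G_3$ that of $(\t B,\h A)$ for $\ip{\,,}_3$. We write
\[
G_j=\begin{pmatrix}h_j(x_1)&M_j(x_1,x_2)\\ M_j(x_1,x_2)&k_j(x_2)\end{pmatrix},\qquad D_j=M_j^2-h_jk_j .
\]
The biquadratics $h_j,k_j$ are non-zero. We call the BT {\bf matched} if $G_0=G_3$ after multiplying $\t B$ and $\h A$ by suitable constants. Note that
\begin{equation}\label{suff}
D_0=D_3\ \text{ and }\ h_0k_0=h_3k_3\quad\Longrightarrow\quad\text{the BT is matched.}
\end{equation}

Put $m=A_{u_0}/B_{u_0}$ and $n=\t B_{u_3}/\h A_{u_3}$, evaluated on $Z$. As a polynomial in a running point $(u,v)$, $A-mB$ vanishes on the line $v=v_0$. It also vanishes at $x_0'$, which is not on that line because $A=0$ is a graph. So $A-mB$ is a multiple of $(u-u_0')(v-v_0)$. By conjugation $A-m'B$ is a multiple of $(u-u_0)(v-v_0')$, and hence $m'=A_{v_0}/B_{v_0}\ne m$. Likewise $n'=\t B_{v_3}/\h A_{v_3}\neq n$. Therefore
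\begin{equation}\label{roots}
k_0z^2-2M_0z+h_0=k_0(z-m)(z-m'),\qquad k_3z^2-2M_3z+h_3=k_3(z-n)(z-n'),
\end{equation}
and $D_0,D_3\neq0$. The next lemma rests on a degree count after elimination, a device used for other polynomials in \cite{ABS09,Boll}.

\begin{lemma}\label{disc}
We have $D_0\sim D_3$. If neither $A$ nor $\t B$ is separated, then also $h_0\sim h_3$.
\end{lemma}
\begin{proof}
Put $Tf=\ip{Q\b Q,f}_3$ and $T^*f=\ip{Q\b Q,f}_0$. Up to a constant, $Tf$ is obtained by solving $Q=\b Q=0$ for $x_3$, substituting into $f$, and clearing denominators. So $T$ is a tensor product of two invertible $2\times2$ matrices over $F$. Its adjoint is $T^*$, and $T^*T=\Delta\,\mathrm{id}$ with $0\ne\Delta\in F$.

The polynomials $T\t B$ and $T\h A$ vanish at $x_0$, and so also at $x_0'$. Hence
\begin{equation}\label{C}
\begin{pmatrix}T\t B\\ T\h A\end{pmatrix}=C\begin{pmatrix}A\\B\end{pmatrix},\qquad
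C=\begin{pmatrix}N_1&g_1\\ g_2&N_2\end{pmatrix},
\end{equation}
with entries in $F$. By Cramer's rule and Lemma \ref{conj}(c) the entries are regular outside a set of codimension 2, so they are polynomials. Counting degrees shows that $N_1,N_2$ are multi-affine, and that $g_i$ depends on $x_i$ only.

Suppose $g_1=0$. Take $(x_0,x_1)$ generic on $A=0$ and let $x_2$ be free. Then $Q=\b Q=0$ gives a free $x_3$ with $\t B(x_1,x_3)=0$, which is absurd. So $g_1\neq0$, and similarly $g_2\neq0$.

Interchanging $x_0$ and $x_3$ gives a matrix $C^*$ of the same kind for $T^*$, and $CC^*=\Delta I$. Its off-diagonal entries are
\[
g_i^*=-g_i\,\Delta/\det C .
\]
So $\Delta/\det C$ depends on $x_1$ only, and on $x_2$ only. It is therefore constant. Taking determinants in $\Delta G_3=CG_0C^{\mathsf T}$ yields $D_0\sim D_3$.

By Lemma \ref{conj}(d) we may apply the symmetry $x_0\leftrightarrow x_1$, $x_2\leftrightarrow x_3$ to the first row of \eqref{C}. We then have two identities,
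\[
\ip{Q\b Q,\t B}_3=N_1A+g_1(x_1)B,\qquad \ip{Q\b Q,B}_2=N_0A+g_0(x_0)\t B .
\]
Pair the first with $B$ in $x_2$, and the second with $\t B$ in $x_3$. The left hand sides agree, so on $A=0$
\[
g_1/h_3=g_0/\ip{B,B}_2 .
\]
The left side depends on $x_1$ and the right side on $x_0$. If they are not constant, the curves $A(x_0,\cdot)=0$ lie in level curves of $g_1/h_3$. They then form a one-parameter family, and $A$ is separated. So $g_1\sim h_3$ if $A$ is not separated. By symmetry $g_1^*\sim h_0$ if $\t B$ is not separated, and we have seen that $g_1^*\sim g_1$.
\end{proof}

\begin{lemma}\label{three}
If $A$, $\t B$ and $\h A$ are not separated, then the BT is matched.
\end{lemma}
\begin{proof}
By Lemma \ref{disc} we can scale so that $h_3=h_0$ and $D_3=D_0$. Then
\[
(M_3-M_0)(M_3+M_0)=h_3(k_3-k_0).
\]
If $k_3=k_0$ we use \eqref{suff}. Otherwise each factor on the left is a polynomial in $x_1$ times a polynomial in $x_2$. So $M_3=\ell_1(x_1)e_1(x_2)+\ell_2(x_1)e_2(x_2)$, with $h_3\sim\ell_1\ell_2$.

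Let $U$ and $V$ be the spans of the polynomials $\t B(x_1,\cdot)$ and $\h A(x_2,\cdot)$. The pairing between $U$ and $V$ has rank at most 2 by the form of $M_3$, and at least $\dim U+\dim V-4\geq2$. So it has rank 2, $\dim U=\dim V=3$, and $V^\perp$ is spanned by a vector $w\in U$. Moreover $e_1,e_2$ are linearly independent, so $\ell_i=\ip{\t B,f_i}_3$ for some $f_i\in V$.

The multiples of the polynomials $\t B(x_1,\cdot)$ are dense in $U$. Hence $\ip{f,f}_3\sim\ip{f,f_1}_3\ip{f,f_2}_3$ as quadratic forms on $U$. It follows that $w$ is orthogonal to $U$, and in particular to itself. Then $w$ defines a constant solution of $\t B=\h A=0$, a contradiction.
\end{proof}

\subsection{Separated side equations}
Let $B$ be separated. The polynomials $B(\cdot,x_2)$ span a pencil without a common factor, on which $\ip{\,,}_0$ has rank 2 or 1. By M\"obius transformations of $u_0$ and $v_0$ this pencil becomes $\mathrm{span}(u_0,v_0)$ or $\mathrm{span}(1,u_0-v_0)$. Up to factors depending on $x_2$, we are in one of two cases, with $\lambda=\lambda(x_2)$ non-constant and $c_i=c_i(x_1)$ bi-affine.

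\medskip\noindent
{\bf Multiplicative case.} Here $B=u_0-\lambda v_0$, and
\begin{equation}\label{mul}
A=c_1u_0v_0+c_2u_0+c_3v_0+c_4,\qquad D_0=c_2^2\lambda^2+2(c_2c_3-2c_1c_4)\lambda+c_3^2 .
\end{equation}
{\bf Additive case.} Here $B=u_0-v_0-2\lambda$, and
\begin{equation}\label{add}
A=c_1u_0v_0+c_2(u_0+v_0)+c_3(u_0-v_0)+c_4,\qquad D_0=c_1^2\lambda^2-2c_1c_3\lambda+c_2^2-c_1c_4 .
\end{equation}
As $A=B=0$ has no constant solution, $c_1c_4\ne0$ in \eqref{mul} and $c_1\neq0$ in \eqref{add}. We will often use that, if $c$ has bidegree $(1,1)$, every divisor of $c^2$ of bidegree $(1,1)$ is a constant multiple of $c$.

\begin{lemma}\label{adj}
If $B$ and $\h A$ are separated, then the BT is matched.
\end{lemma}
\begin{proof}
The ratio of the values of $D_0$ at two points $x_1$ is a function of $\lambda$, and $d\lambda$ is proportional to $\omega_2$. Since $D_0\sim D_3$, the differential of this ratio is also proportional to $\eta_2$. By Lemma \ref{conj}(b) it vanishes. So the three coefficients of $D_0$, as a quadratic in $\lambda$, are constant multiples of one polynomial.

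In \eqref{add} this makes $c_3,c_2,c_4$ constant multiples of $c_1$, so that $A$ is reducible. In \eqref{mul} all $c_i$ are likewise constant multiples of one of them, unless $c_2=c_3=0$. In that remaining case $M_0=0$. By symmetry $M_3=0$, and after scaling \eqref{suff} applies.
\end{proof}

\begin{lemma}\label{opp}
If $B$ and $\t B$ are separated and $A$ is not, then $Z'$ has type $(0,1)$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the pencil spanned by the polynomials $\t B(\cdot,x_3)$. Let $\Pi^2$ be the space of quadratic forms in a basis of $\Pi$. Each of these is a product of two elements of $\Pi$. Since $D_0\sim D_3$, the coefficients of $D_0$ in $\lambda$ lie in $\Pi^2$. As $A$ is not separated, not all $c_i$ lie in $\Pi$.

In the multiplicative case we get $c_2,c_3\in\Pi$, and then $c_1c_4=\pi_1\pi_2$ with $\pi_i\in\Pi$. These are two different factorisations. So $\pi_1,\pi_2$ are reducible and coprime, and $c_1,c_4$ arise from them by exchanging factors. After M\"obius transformations of $u_1$ and $v_1$ we have
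\[
c_1=1,\qquad c_4=u_1v_1,\qquad \Pi=\mathrm{span}(u_1,v_1).
\]
All four side equations are now invariant under a common scaling of $u_0,v_0,u_1,v_1$. Putting $u_0=\lambda v_0$ in $A=0$ and taking the product of the roots gives
\begin{equation}\label{vm}
u_0'v_0=u_0v_0'=u_1v_1 .
\end{equation}

In the additive case $c_1\in\Pi$. Complete it to a basis $c_1,\pi$. As these are coprime, an element of $\Pi^2$ which is divisible by $c_1$ lies in $c_1\Pi$. So $c_3\in\Pi$. Also $c_2\notin\Pi$, for otherwise $c_4\in\Pi$. There is a constant $\xi$ such that $c_1$ divides $(c_2+\xi\pi)(c_2-\xi\pi)$, but $c_1$ divides neither factor. So $c_1$ is reducible, and shares one linear factor with each of $c_2\pm\xi\pi$. After M\"obius transformations, and a choice of the sign of $\xi$, we have $c_1=1$, $c_2+\xi\pi=-u_1$ and $c_2-\xi\pi=-v_1$. Then $\Pi=\mathrm{span}(1,u_1-v_1)$, and
\[
A=\tfrac14(u_0+v_0-u_1-v_1)^2-D_0\big|_{\lambda=(u_0-v_0)/2}.
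\]
All four side equations are now invariant under a common translation of $u_0,v_0,u_1,v_1$. The sum of the roots gives
\begin{equation}\label{va}
u_0'+v_0=u_0+v_0'=u_1+v_1 .
\end{equation}

In both cases the group acts on $K$ and permutes $x_3,x_3'$. It has no subgroup of index 2, so it fixes $x_3$. In the multiplicative case $Q=\b Q=0$ therefore reads $u_3=\varphi(u_1/u_0,u_2)$, $v_3=\psi(v_1/v_0,v_2)$. Conjugating and using \eqref{vm}, we obtain
\[
u_3'=\varphi(v_0/v_1,u_2),\qquad v_3'=\psi(u_0/u_1,v_2).
\]
In the additive case the same holds with differences in place of quotients, by \eqref{va}. Now apply Lemma \ref{conj}(e).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $s\in\{u_1,v_1\}$ and $t\in\{u_2,v_2\}$, and put $\rho=A_s/B_t$ and $\tau=\t B_s/\h A_t$, evaluated on $Z$. We record the choice by subscripts, e.g.\ $\rho_{uv}=A_{u_1}/B_{v_2}$.

Regard $y\in K$ as an algebraic function of $x_1,x_2$, and call $-y_s/y_t$ its slope. Eliminating $du_0$ from $dA=dB=0$ shows that $dv_0$ is proportional to $\omega_1-m\omega_2$. Treating the other variables in the same way, we find
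\begin{equation}\label{slopes}
\begin{array}{c|cccccc}
y& u_0&v_0&u_3&v_3&u_3'&v_3'\\ \hline
\text{slope}&\rho/m'&\rho/m&\tau/n'&\tau/n&\tau'/n&\tau'/n'
\end{array}
\end{equation}
By the Jacobian criterion, two of these functions have the same slope if and only if they and the partners of $s$ and $t$ are algebraically dependent. By Lemma \ref{conj}(e), the types of $Z$ and $Z'$ can thus be read off from \eqref{slopes}. The equations $\b Q=0$ and $Q=0$ give
\begin{equation}\label{faces}
\rho_{uu}/m=\tau_{uu}/n,\qquad \rho_{vv}/m'=\tau_{vv}/n'.
\end{equation}

\medskip\noindent
{\bf Matched BTs.} Let $G_0=G_3$, and omit the index. We claim that, for each choice of $s,t$,
\begin{equation}\label{key}
\tau=\rho\quad\text{or}\quad\tau'=\rho .
\end{equation}
Let $f=A_s-zB_t$, where $z$ is a new variable. The orthogonal complement of $A,B$ is the non-degenerate plane spanned by the null vectors of $x_0$ and $x_0'$. Projecting $f$ onto it shows that the Gram determinant of $A,B,f$ equals $f(x_0)f(x_0')$, up to a non-zero factor independent of $z$. Its roots are therefore $\rho$ and $\rho'$. Since $A$ is affine in $s$ and $B$ is affine in $t$, this determinant is
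\[
\det\begin{pmatrix}
h&M&\frac12h_s-zM_t\\
M&k&M_s-\frac12zk_t\\
\frac12h_s-zM_t&\ M_s-\frac12zk_t\ &\frac12h_{ss}-2zM_{st}+\frac12z^2k_{tt}
\end{pmatrix}.
\]
The same argument for $\t B,\h A$ shows that its roots are $\tau$ and $\tau'$, which proves \eqref{key}. By \eqref{roots} there are now two possibilities.
\begin{itemize}
\item Let $n=m$. By \eqref{faces}, $\tau=\rho$ for the choices $uu$ and $vv$. If this also held for $uv$ or $vu$ we would have $\omega_2\wedge\eta_2=0$. So $\tau'=\rho$ for $uv$ and $vu$. By \eqref{slopes}, the slopes of $u_0,v_0$ equal those of $u_3,v_3$ for $uu$ and $vv$, and those of $v_3',u_3'$ for $uv$ and $vu$. This is case I.
\item Let $n=m'$. As $m'\ne m$, \eqref{faces} gives $\tau\neq\rho$ for $uu$ and $vv$, and so $\tau'=\rho$ there. Since $\omega_2\wedge\eta_2'\ne0$, we get $\tau=\rho$ for $uv$ and $vu$. The slopes of $u_0,v_0$ equal those of $u_3',v_3'$ for $uu$ and $vv$, and those of $v_3,u_3$ for $uv$ and $vu$. This is case II.
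\end{itemize}

\noindent
{\bf Arbitrary BTs.} The symmetries of the square preserve cases I and II, and permute III$_A$ and III$_B$. We may use them by Lemma \ref{conj}(d). If at most one side equation is separated, we arrange that Lemma \ref{three} applies. If two adjacent ones are separated, we arrange that Lemma \ref{adj} applies. In both situations the BT is matched, so case I or II holds. Otherwise exactly two opposite side equations are separated, and Lemma \ref{opp} gives case III.

\medskip\noindent
{\bf The tetrahedron property.} If $Z$ has type $(1,1)$, then $\rho_{uu}/m'=\tau_{uu}/n'$. With \eqref{faces} this gives $m/m'=n/n'$, and so $D_0/(h_0k_0)=D_3/(h_3k_3)$ by \eqref{roots}. By Lemma \ref{disc} and \eqref{suff} the BT is matched. If $n=m'$, then $m'=-m$ and $M=0$. Changing the sign of $\h A$ then preserves $G_3$ and makes $n=m$. So case I holds. \qed

\section{Torquing the ABS$^*$ equations}
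We use the following facts from \cite[Proposition 1 and equations (17)--(24)]{AN}. Each ABS$^*$ polynomial $\mathcal Q_{p,q}(u,\t u,\h u,\th u)$ has degree two in each variable, and is polynomial in $p,q$. It is invariant under the three double transpositions of its variables. For generic $p,q$ its discriminant with respect to $\th u$ is a non-zero constant times $(\t u-\h u)^2H_p(u,\t u)H_q(u,\h u)$, where $H_p(u,v)$ is
\begin{gather*}
\mathrm{Q4}^*:\ \tfrac c2(1+u^2v^2+p^2u^2+p^2v^2)-\tfrac1{2c}(p^2u^2v^2+u^2+v^2+p^2)-(c^2-c^{-2})puv,\\
\mathrm{Q3}_\delta^*:\ u^2+v^2-2puv+\delta^2(p^2-1),\qquad
\mathrm{Q2}^*:\ u^2+v^2+p^2-2(uv+pu+pv),\\
\mathrm{Q1}^*:\ (u-v)^2-p,\qquad \mathrm{A2}^*:\ 1+u^2v^2-2puv,\qquad \mathrm{A1}^*:\ (u+v)^2-p,\\
\mathrm{H3}_\delta^*:\ puv+\delta^2,\qquad \mathrm{H2}^*:\ u+v+p,
\end{gather*}
with $\delta\in\{0,1\}$ and $c\notin\{0,\pm1,\pm i\}$. Setting the two parameters equal in the listed polynomials gives, for generic $r$,
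\begin{equation}\label{eq}
\mathcal Q_{r,r}\sim(u-\th u)^2(\t u-\h u)^2 .
\end{equation}

\medskip\noindent
{\bf Notation.} For $x=(u,v)$ and $y=(U,V)$ put $E_p(x,y)=\mathcal Q_{p,r}(u,U,v,V)$. The $(a,b)$-torque of the natural auto-BT is
\begin{equation}\label{star}
E_p(x_0,\sigma^ax_1)=E_q(x_0,\sigma^bx_2)=E_q(x_1,\sigma^bx_3)=E_p(x_2,\sigma^ax_3)=0.
\end{equation}
We say that it {\bf decouples} if it has a solution, locally analytic in free initial values $u_0,u_1,u_2,v_0$, in which $u_3$ depends on each of $u_0,u_1,u_2$ but not on $v_0$. This is necessary for \eqref{star} to be an auto-BT for a quadrilateral equation of any degree, even one that depends on $r$. For $\mathrm{H3}^*_0$ the symmetric and asymmetric torques are auto-BTs \cite{ZZK}.

\begin{theorem}\label{nostar}
Take any ABS$^*$ equation other than $\mathrm{H3}_0^*$, and let $(a,b)\neq(0,0)$. Then the parameters $(p,q,r)$ for which \eqref{star} decouples lie in a proper algebraic subset of $\CC^3$.
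\end{theorem}

From now on $\mathrm{H3}_0^*$ is excluded, and parameters are generic unless specified. By the list, $H_r$ is symmetric and, also projectively, free of repeated factors. In the affine chart it has no factor in a single variable, and is coprime to $H_q$. Fix a component $\Gamma$ of $H_r=0$ along which both coordinates vary. For $\mathrm{H3}_0^*$ there is no such component.

Let $\Delta_z=E_z^2-2EE_{zz}$ be the discriminant of $E=E_p$ with respect to $z$. By symmetry we have, up to one common constant,
\begin{equation}\label{four}
\begin{aligned}
\Delta_V&=(U-v)^2H_p(u,U)H_r(x), &\qquad \Delta_v&=(u-V)^2H_p(u,U)H_r(y),\\
\Delta_U&=(u-V)^2H_p(v,V)H_r(x), & \Delta_u&=(U-v)^2H_p(v,V)H_r(y).
\end{aligned}
\end{equation}
For generic $x$ the curve $E(x,\cdot)=0$ is irreducible. Indeed, $\Delta_V$ is not a square as a polynomial in $U$, so no factor is linear in $V$. A factor free of $V$ has its square dividing $\Delta_V$, so it is $U-v$. By symmetry $u-V$ would then be a factor, and this is linear in $V$. The same holds with $x,y$ interchanged, so $E$ is irreducible.

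\begin{lemma}\label{curve}
For generic $x\in\Gamma$, the curve $E_q(x,\cdot)=0$ in $\PP^1\times\PP^1$ contains no component of $H_r=0$, and no line on which $U$ or $V$ is constant.
\end{lemma}
\begin{proof}
Write $E=E_q$. A generic M\"obius transformation of all variables preserves the form of \eqref{four}, so we may assume that the curves involved do not lie at infinity. On $E=0$ we have $E_z^2=\Delta_z$.

Suppose $E$ vanishes on $\Gamma\times\Gamma_1$, where $\Gamma_1$ is a component of $H_r=0$. By \eqref{four} all first derivatives of $E$ vanish there. So $\Delta_U$ and $\Delta_V$ vanish to second order. But if $U$ varies along $\Gamma_1$, then by \eqref{four} $\Delta_V$ vanishes only to first order at a generic point. If $V$ varies, the same is true of $\Delta_U$. This is a contradiction.

Suppose the curve contains a line $U=U(x)$. By the above, $H_r(y)$ does not vanish identically on it, and by \eqref{four} $E_U=0$ on it. Differentiating along $\Gamma$ gives $E_u+\mu E_v=0$, where $\mu=dv/du\ne0$. Squaring, we obtain
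\[
(U-v)^2H_q(v,V)=\mu^2(u-V)^2H_q(u,U)\qquad\text{for all }V.
\]
As $H_q(x)\neq0$, the choice $V=u$ gives $U=v$. Then the left side vanishes identically and the right side does not. Lines $V=V(x)$ are excluded in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nostar}]
By symmetry we may take $a=1$. Put $J(u,v)=H_q(u,v)$ if $b=1$, and $J(u,v)=(u-v)^2$ if $b=0$.

Consider a solution which decouples. On each side face three variables are independent, so the discriminants \eqref{four} do not vanish identically. Vary $v_0$ with all $u_j$ fixed. For adjacent edges $x_i,x_j$, \eqref{four} gives
\[
\left(\frac{dv_j}{dv_i}\right)^2=\frac{L(u_i,v_j)}{L(u_j,v_i)}\,\frac{H_r(x_j)}{H_r(x_i)},
\]
where $L=H_p$ on the faces with parameter $p$, and $L=J$ on the faces with parameter $q$. The product around the cycle $0,1,3,2$ is 1, that is,
\begin{equation}\label{crit}
H_p(u_0,v_1)J(u_1,v_3)H_p(u_3,v_2)J(u_2,v_0)=H_p(u_1,v_0)J(u_3,v_1)H_p(u_2,v_3)J(u_0,v_2).
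\end{equation}

Let $\Omega$ be the set of $(p,q,r,x_0,x_1,x_2)$ for which some $x_3\in\PP^1\times\PP^1$ satisfies the last two equations of \eqref{star} and the homogenised equation \eqref{crit}. This set is Zariski closed, because $\PP^1\times\PP^1$ is projective. Let $W$ be the closure of the set of solutions of the first two equations of \eqref{star} with $(p,q,r,x_0)$ generic. Its generic fibre is a product of two irreducible curves, so $W$ is irreducible. If the theorem fails, then $\Omega$ contains a dense subset of $W$, and so $W\subset\Omega$. We exhibit a point of $W$ outside $\Omega$.

Take $q,r$ generic and $p=r$. Take $(x_0,x_2)$ generic on $E_q(x_0,\sigma^bx_2)=0$. Put $u_1=u_0$, and choose $v_1$ with $x_1\in\Gamma$. By \eqref{eq}, the first and last equations of \eqref{star} are
\[
(u_0-u_1)^2(v_0-v_1)^2=0,\qquad (u_2-u_3)^2(v_2-v_3)^2=0.
\]
The first holds, and it does not vanish identically in $x_1$. By continuity of roots our point lies in $W$.

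Let $x_3$ solve the last two equations of \eqref{star}. Then $u_3=u_2$ or $v_3=v_2$, and both $u_2$ and $v_2$ are transcendental over $\CC(x_1)$. So $x_3$ is a generic point of a component of $E_q(x_1,\sigma^b\,\cdot\,)=0$. By Lemma \ref{curve}, $H_r(x_3)\neq0$, and both $u_3$ and $v_3$ are transcendental over $\CC(x_1)$.

The left side of \eqref{crit} contains the factor $H_r(x_1)=0$. On the right, the first factor is $H_r(x_0)\ne0$. The second is non-zero because $u_3$ is transcendental over $\CC(v_1)$. The third is $H_r(x_3)$ or $H_r(x_2)$, so it is non-zero. The fourth is non-zero because $u_0,v_2$ are independent. So \eqref{crit} fails for every such $x_3$, and the point is not in $\Omega$.
\end{proof}

\section{Concluding remarks}
The planarity found in \cite{ZZK} for the ABS equations is an instance of a general fact: the second solution of every proper multi-affine BT is a torqued consistent cube. Outside case III the reason is the identity $G_0=G_3$, which is unchanged when $u$ and $v$ are interchanged on any vertical edge. In case III the reason is a continuous symmetry, forced by consistency. Theorem \ref{nostar} shows that the phenomenon does not extend to multi-quadratic equations, since $\mathrm{H3}_0^*$ is the only member of the ABS$^*$ list that can be torqued.

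Theorem \ref{main} concerns a single cube. It does not address the reparametrisations which remove the B\"acklund parameter from the torqued equation, nor the superposition principles. For the ABS equations both are given in \cite{ZZK}. Theorem \ref{nostar} concerns generic parameters, and we have not determined whether special parameter values allow a torque.

\end{document}
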